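\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Convergence of the spherical free energy]{Convergence of the spherical free energy without the positivity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the free energy of every spherical
mixed $p$-spin model has a limit. Subag obtained this result without the Parisi
formula. He passed to a product of two spheres by the coarea formula, and then
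ran the Guerra--Toninelli interpolation for a perturbed Hamiltonian, to which
Talagrand's positivity principle applies. We replace the first step by Jensen's
inequality for a random rotation. In place of the perturbation and the positivity
principle we use an elementary variant of Slepian's inequality, in which the
covariance condition may fail on a graph without large cliques.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the existence of the limiting free energy of the spherical
mixed $p$-spin models. The value of the limit was predicted by Crisanti and
Sommers \cite{CS}, and was established by Talagrand \cite{TalSph} for even
mixtures and by W.-K.~Chen \cite{WKChen} in general. A separate proof of
existence is still useful, because the TAP approach of
\cite{SubagLand,SubagPure} takes convergence as an input. Such a proof was found
by Subag \cite{Subag}, whose work is the closest to ours. More recently,
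convergence has been proved for much larger classes of models: by Ho \cite{Ho}
for non-convex vector spin glasses with product reference measures, and by
H.-B.~Chen and Mourrat \cite{CM} and H.-B.~Chen \cite{HBChen} for non-convex
spherical ones. These works go through free energies enriched by Ruelle
probability cascades. Our aim is to make the proof for the classical spherical
models as elementary as possible.

The proof in \cite{Subag} adapts the superadditivity argument of Guerra and
Toninelli \cite{GT}, and has to overcome two obstacles. The first is that a
sphere is not a product of spheres. This is handled there with the coarea formula,
Poincar\'e's limit and uniform bounds on two derivatives of the Hamiltonian. The
second is that, in the presence of odd interactions, the interpolation may have
the wrong sign at negative overlaps. This is handled by perturbing the
Hamiltonian, comparing the perturbations in different dimensions, and invoking
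Talagrand's positivity principle \cite{TalBook}, \cite[Theorem 3.4]{Panchenko},
which in turn rests on the Ghirlanda--Guerra identities. We keep the two-step plan
of \cite{Subag} but need none of these tools. We use only Jensen's inequality,
Gaussian integration by parts, Ramsey's theorem and a basic property of the Poisson
process.

Let us recall the model. Fix numbers $\gamma_p\geq0$ with
$\sum_{p\geq1}\gamma_p^2(1+\epsilon)^p<\infty$ for some $\epsilon>0$, and call
$\xi(t)=\sum_{p\geq1}\gamma_p^2t^p$ the \emph{mixture}. Write $\mu_N$ for the
uniform probability measure on $S_N=\{\bs\in\R^N:\|\bs\|=\sqrt N\}$. With
independent standard Gaussian coefficients $J_{i_1,\ldots,i_p}$, the
\emph{Hamiltonian} is
\[
H_N(\bs)=\sum_{p\geq1}\gamma_pN^{-\frac{p-1}{2}}
\sum_{i_1,\ldots,i_p=1}^NJ_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\qquad\bs\in S_N.
\]
It is a centered Gaussian field with
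$\E H_N(\bs)H_N(\bs')=N\xi(R(\bs,\bs'))$, where
$R(\bs,\bs')=\bs\cdot\bs'/N$ is the \emph{overlap}. The \emph{free energy} is
\[
F_N=\frac1N\E\log\int_{S_N}e^{H_N(\bs)}d\mu_N(\bs).
\]

\begin{thm}\label{thm}
For every mixture $\xi$, the limit $\lim_{N\to\infty}F_N$ exists and is finite.
\end{thm}

We deduce the theorem from the following inequality. Its hypothesis
$\gamma_2>0$ will be removed by continuity.

\begin{prop}\label{prop}
If $\gamma_2>0$, there is a constant $C=C(\xi)$ such that for all $N,M\geq1$,
\[
(N+M)F_{N+M}\geq NF_N+MF_M-C\sqrt M.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $W$ be a centered Gaussian field on $S_N$ with constant variance $v$, and let
$G$ be a random probability measure on $S_N$ independent of $W$. Two applications
of Jensen's inequality give
\begin{equation}\label{eq:jensen}
0=\E\int W\,dG\leq\E\log\int e^W dG\leq\log\E\int e^W dG=\frac v2.
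\end{equation}
In particular, $0\leq F_N\leq\xi(1)/2$.

Assume first that $\gamma_2>0$. Fix $M$ and write $N=N'+\ell M$ with
$1\leq N'\leq M$. Using Proposition~\ref{prop} $\ell$ times and then
$F_{N'}\geq0$, we get $NF_N\geq\ell(MF_M-C\sqrt M)$. Hence
\[
\liminf_{N\to\infty}F_N\geq F_M-\frac{C}{\sqrt M},
\]
and convergence follows on taking the upper limit as $M\to\infty$.

For a general mixture and $\delta>0$, let $F_N^\delta$ be the free energy of the
mixture $\xi(t)+\delta t^2$. Apply \eqref{eq:jensen} with
$G\propto e^{H_N}\mu_N$ and with $W$ an independent Hamiltonian of mixture
$\delta t^2$. This gives $0\leq F_N^\delta-F_N\leq\delta/2$ for all $N$. Thus
$F_N$ is a uniform limit of convergent sequences, and so it converges.
\end{proof}

Proposition \ref{prop} is obtained by chaining two lemmas. We regard
$S_N\times S_M$ as a subset of $S_{N+M}$ and put $\pi=\mu_N\times\mu_M$. The
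first lemma says that passing to the product costs nothing.

\begin{lem}\label{lem:rotation}
For every mixture and all $N,M\geq1$,
\[
(N+M)F_{N+M}\geq\E\log\int_{S_N\times S_M}e^{H_{N+M}(\bs)}d\pi(\bs).
\]
\end{lem}

\begin{lem}\label{lem:product}
If $\gamma_2>0$, there is a constant $C=C(\xi)$ such that for all $N,M\geq1$,
\[
\E\log\int_{S_N\times S_M}e^{H_{N+M}(\bs)}d\pi(\bs)\geq NF_N+MF_M-C\sqrt M.
\]
\end{lem}

Behind Lemma \ref{lem:product} is the fact that only boundedly many points can
have pairwise overlaps below a fixed negative number. The same fact underlies the
positivity principle, where it is combined with the Ghirlanda--Guerra identities
to show that negative overlaps are rare. We make no claim about how often they
occur. Instead we prove a Gaussian comparison inequality,
Lemma~\ref{lem:slepian} below, that tolerates them. We have not found this
inequality in the literature. Its proof combines the usual interpolation for a
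smoothed maximum, as in \cite{Chatterjee,GT}, with the argument of Motzkin and
Straus \cite{MS} for quadratic forms on a simplex.

Section \ref{sec:rotation} contains the proof of Lemma \ref{lem:rotation}, and
Section \ref{sec:product} that of Lemma \ref{lem:product}.

\section{Proof of Lemma \ref{lem:rotation}}\label{sec:rotation}

We use the standard device of averaging over a symmetry group. Let $O$ be a Haar
distributed orthogonal matrix of size $N+M$, independent of $H_{N+M}$, and let
$\E_O$ denote expectation over $O$. For each $\bs\in S_{N+M}$, the point $O\bs$
has law $\mu_{N+M}$. By Fubini's theorem and Jensen's inequality,
\[
\log\int e^{H_{N+M}}d\mu_{N+M}
=\log\E_O\int e^{H_{N+M}(O\bs)}d\pi(\bs)
\geq\E_O\log\int e^{H_{N+M}(O\bs)}d\pi(\bs).
\]
For each fixed $O$, the field $\bs\mapsto H_{N+M}(O\bs)$ has the same covariance
as $H_{N+M}$, and hence the same law. Taking the expectation over $H_{N+M}$
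proves the lemma. \qed

\section{Proof of Lemma \ref{lem:product}}\label{sec:product}

We first state the comparison inequality. It is proved in
Section~\ref{sec:slepian}.

\begin{lem}\label{lem:slepian}
Let $X$ and $Y$ be centered Gaussian vectors in $\R^K$, and put
$\Delta_{ij}=\E X_iX_j-\E Y_iY_j$. Suppose that, for some $D>0$ and some integer
$n\geq1$:
\begin{enumerate}
\item\label{it:bound} $\Delta_{ii}=0$ and $\Delta_{ij}\leq D$ for all $i,j$;
\item\label{it:clique} every set of more than $n$ indices contains two distinct
indices $i,j$ with $\Delta_{ij}\leq0$.
\end{enumerate}
Then for every $a\in\R^K$,
\[
\E\max_{i\leq K}(a_i+X_i)\geq\E\max_{i\leq K}(a_i+Y_i)-2\sqrt{nD}.
\]
\end{lem}

When all $\Delta_{ij}\leq0$, letting $D\to0$ recovers the classical comparison of
Slepian \cite{Slepian}, with shifts as in Vitale \cite{Vitale}. Without
Condition~(\ref{it:clique}), Chatterjee \cite{Chatterjee} gives an error of order
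$(\max|\Delta_{ij}|\log K)^{1/2}$. What matters for us is that the error above
does not depend on $K$.

For $\bs=(\br,\btau)\in S_N\times S_M$, define
\[
X(\bs)=H_{N+M}(\bs),\qquad Y(\bs)=H_N(\br)+H_M(\btau),
\]
where the two summands of $Y$ are independent. Then
$\E\log\int e^Yd\pi=NF_N+MF_M$.

Let $\bs_i=(\br_i,\btau_i)$, $i\leq K$, be arbitrary points of $S_N\times S_M$,
not necessarily distinct. We check the conditions of Lemma~\ref{lem:slepian} for
$X_i=X(\bs_i)$ and $Y_i=Y(\bs_i)$. With $R_{ij}^1=\br_i\cdot\br_j/N$,
$R_{ij}^2=\btau_i\cdot\btau_j/M$ and $R_{ij}=(NR_{ij}^1+MR_{ij}^2)/(N+M)$, we have
\[
\Delta_{ij}=N\big(\xi(R_{ij})-\xi(R_{ij}^1)\big)
+M\big(\xi(R_{ij})-\xi(R_{ij}^2)\big).
\]
This vanishes for $i=j$. Moreover, $|R_{ij}-R_{ij}^1|\leq2M/N$,
$|R_{ij}-R_{ij}^2|\leq2$, and $|\xi'|\leq\xi'(1)$ on $[-1,1]$. So
Condition~(\ref{it:bound}) holds with $D=4\xi'(1)M$.

Since $\xi''(0)=2\gamma_2^2>0$ and $\xi''\geq0$ on $[0,1]$, there is an integer
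$k=k(\xi)\geq1$ such that $\xi$ is convex on $[-1/k,1]$. Therefore
$\Delta_{ij}>0$ is possible only if $R_{ij}^1<-1/k$ or $R_{ij}^2<-1/k$. Suppose
that $\Delta_{ij}>0$ for all pairs in some set of more than $4^k$ indices. Color a
pair red if $R_{ij}^1<-1/k$, and blue otherwise. Ramsey's theorem, in the form of
\cite{ES}, says that any two-coloring of the pairs of a set of at least
$\binom{2k}{k}$ elements has a monochromatic subset of size $k+1$. As
$\binom{2k}{k}\leq4^k$, we obtain such a subset $I$. If $I$ is red, then
\[
0\leq\frac1N\Big\|\sum_{i\in I}\br_i\Big\|^2=\sum_{i,j\in I}R_{ij}^1
<(k+1)-(k+1)k\cdot\frac1k=0,
\]
which is absurd. If $I$ is blue, the same contradiction arises from the
$\btau_i$. Thus Condition~(\ref{it:clique}) holds with $n=4^k$. Setting
$C=2^{k+2}\sqrt{\xi'(1)}$, we conclude that for all points $\bs_i$ and real numbers
$a_i$,
\begin{equation}\label{eq:max}
\E\max_{i\leq K}\big(a_i+X(\bs_i)\big)
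\geq\E\max_{i\leq K}\big(a_i+Y(\bs_i)\big)-C\sqrt M.
\end{equation}

To pass from maxima to free energies, we use a classical Poisson representation
(see, e.g., \cite{deHaan}). Let $\bs_1,\bs_2,\ldots$ be i.i.d.\ with law $\pi$,
and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one
on $(0,\infty)$. Take the two sequences independent of each other and of $X$ and
$Y$. If $h$ is a deterministic function with $Z=\int e^hd\pi<\infty$, then the
number of indices $i$ with $\Gamma_i\leq se^{h(\bs_i)}$ is Poisson with mean $sZ$.
Hence $\inf_i\Gamma_ie^{-h(\bs_i)}$ is exponential with rate $Z$. It thus has the
law of $\Gamma_1/Z$, so that
\begin{equation}\label{eq:poisson}
\E\sup_{i\geq1}\big(h(\bs_i)-\log\Gamma_i\big)
=\log\int e^hd\pi-\E\log\Gamma_1.
\end{equation}

Apply \eqref{eq:max} with $a_i=-\log\Gamma_i$, conditionally on the two sequences,
and take expectations. The maxima increase with $K$ and are integrable for $K=1$,
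so we may let $K\to\infty$ by monotone convergence. Now use \eqref{eq:poisson}
conditionally on the fields, with $h=X$ and with $h=Y$. The finite constant
$\E\log\Gamma_1$ cancels, and we are left with
\[
\E\log\int e^Xd\pi\geq\E\log\int e^Yd\pi-C\sqrt M=NF_N+MF_M-C\sqrt M.
\]
This proves Lemma \ref{lem:product}, given Lemma \ref{lem:slepian}.

\subsection{Proof of Lemma \ref{lem:slepian}}\label{sec:slepian}

The idea is to maximize over convex combinations of the indices, after adding a
multiple of the quadratic form of $\Delta$. The added term forces any two
near-maximizers to contribute almost the right sign to the interpolation.

We may take $X$ and $Y$ independent. Let
$\cP=\{u\in[0,1]^K:\sum_iu_i=1\}$ be the simplex with vertices $e_1,\ldots,e_K$.
Put $Q(u)=u\cdot\Delta u$ and $\lambda=\sqrt{n/D}$, and for $t\in[0,1]$ define
\[
f_t(u)=u\cdot\big(a+\sqrt t\,X+\sqrt{1-t}\,Y\big)+\lambda Q(u),
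\qquad f_t^*=\max_{u\in\cP}f_t(u).
\]
By Condition (\ref{it:bound}), $Q\leq D$ on $\cP$ and $Q(e_i)=0$. Hence
$f_1^*\leq\max_i(a_i+X_i)+\lambda D$ and $f_0^*\geq\max_i(a_i+Y_i)$. Since
$\lambda D+n/\lambda=2\sqrt{nD}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\E f_1^*-\E f_0^*\geq-n/\lambda.
\end{equation}

\smallskip
\noindent\emph{Step 1: the maximum is attained on a face with at most $n$
vertices.}
This is the argument of \cite{MS}. Let $u^*$ be a maximizer of $f_t$ whose support
is as small as possible. If the support had more than $n$ elements, it would
contain $i\neq j$ with $\Delta_{ij}\leq0$. Then $Q(e_i-e_j)=-2\Delta_{ij}\geq0$,
so $s\mapsto f_t(u^*+s(e_i-e_j))$ would be convex on $[-u_i^*,u_j^*]$. One of the
two endpoints would give a maximizer with smaller support, a contradiction.

\smallskip
\noindent\emph{Step 2: smoothing the maximum.}
Let $\nu$ be the average of the uniform probability measures on the $2^K-1$
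nonempty faces of $\cP$. For $\beta\geq1$, set
\[
\psi(t,\beta)=\E\log\int e^{\beta(f_t-f_t^*)}d\nu.
\]
We claim that, for some finite $A$ not depending on $t$ or $\beta$,
\begin{equation}\label{eq:psi}
-n\log\beta-A\leq\psi(t,\beta)\leq0.
\end{equation}
The upper bound is clear. For the lower bound, note that $\cP$ has
$\ell^1$-diameter at most $2$, and that on $\cP$ the function $f_t$ is
$\ell^1$-Lipschitz with the integrable constant
\[
L=\max_i\big(|a_i|+|X_i|+|Y_i|\big)+2\lambda\max_{i,j}|\Delta_{ij}|.
\]
By Step 1, some maximizer $u^*$ lies in a face $\Sigma$ of dimension less than
$n$. The set $u^*+\beta^{-1}(\Sigma-u^*)\subset\Sigma$ has $\nu$-measure at least
$2^{-K}\beta^{-n}$, and on it $\beta(f_t-f_t^*)\geq-2L$. This gives
\eqref{eq:psi} with $A=K\log2+2\E L$.

\smallskip
\noindent\emph{Step 3: interpolation.}
Define
\[
\varphi_\beta(t)=\frac1\beta\E\log\int e^{\beta f_t}d\nu
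=\E f_t^*+\frac{\psi(t,\beta)}{\beta}.
\]
By \eqref{eq:psi}, $\varphi_\beta(t)\to\E f_t^*$ as $\beta\to\infty$. Let
$\langle\cdot\rangle$ denote the average over independent samples $u,u'$ from the
probability measure proportional to $e^{\beta f_t}\nu$. For $t\in(0,1)$, Gaussian
integration by parts gives
\[
\varphi_\beta'(t)
=\frac12\E\Big\langle\frac{u\cdot X}{\sqrt t}-\frac{u\cdot Y}{\sqrt{1-t}}\Big\rangle
=\frac\beta2\E\big\langle u\cdot\Delta u-u\cdot\Delta u'\big\rangle
=\frac\beta4\E\big\langle Q(u-u')\big\rangle.
\]
Since $f_t$ is quadratic and the midpoint of $u$ and $u'$ lies in $\cP$,
\[
f_t^*\geq f_t\Big(\frac{u+u'}2\Big)=\frac{f_t(u)+f_t(u')}2-\frac\lambda4Q(u-u').
\]
The last two displays imply that
\[
\frac{\varphi_\beta'(t)}{\beta}
\geq\frac1\lambda\E\big\langle f_t(u)-f_t^*\big\rangle
=\frac1\lambda\,\partial_\beta\psi(t,\beta).
\]
Here $|f_t-f_t^*|\leq2L$ justifies differentiating $\psi$ under the expectation,
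and shows that $\partial_\beta\psi$ is bounded. Integrating over $t\in[0,1]$ and
$\beta\in[1,B]$ and using \eqref{eq:psi}, we obtain
\[
\int_1^B\big(\varphi_\beta(1)-\varphi_\beta(0)\big)\frac{d\beta}{\beta}
\geq\frac1\lambda\int_0^1\big(\psi(t,B)-\psi(t,1)\big)dt
\geq-\frac{n\log B+A}{\lambda}.
\]
Divide by $\log B$ and let $B\to\infty$. The left-hand side tends to
$\E f_1^*-\E f_0^*$ and the right-hand side tends to $-n/\lambda$. This is
\eqref{eq:goal}. \qed

\end{document}
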